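\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\overline{F}}

\begin{document}
\title[Lie bialgebras, regular elements and norm classes]{Lie Bialgebras of Unitary Type, Regular Elements and Norm Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alsaody and Stolin classified the quadratic Drinfeld--Jimbo Lie bialgebra structures on special unitary Lie algebras over fields of cohomological dimension at most two, and over rational function fields in at most two variables over a real closed field. We give a short proof by linear algebra. Such a structure is determined by a single matrix with distinct eigenvalues, and it is defined over the ground field exactly when this matrix is skew-hermitian. Its invariants are the norms of the eigenvectors, and one identity between $2\times2$ matrices shows which invariants occur over these fields.
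\end{abstract}

\maketitle

\section{Introduction}
Through the quantization theorems of Etingof and Kazhdan \cite{EK}, the problem of classifying quantum groups leads to Lie bialgebras over fields of Laurent series, and so to ground fields that are not algebraically closed. Over a closed field, the non-skewsymmetric $r$-matrices on a simple Lie algebra were listed by Belavin and Drinfeld \cite{BD}. To decide how the members of this list descend to a smaller field, Kadets, Karolinsky, Pop and Stolin \cite{KKPS} introduced Belavin--Drinfeld cohomology for split Lie algebras.

Alsaody and Stolin \cite{AS} took up the non-split algebra $\su(n,F,d)$ attached to a quadratic extension $K=F(\sqrt d)$ in characteristic zero, with norm map $N$. Their main result concerns the structures that become gauge equivalent to $\partial(\sqrt d\,r_{DJ})$ over $\fb$, where $r_{DJ}$ is the Drinfeld--Jimbo $r$-matrix. It says that their gauge equivalence classes over $F$ correspond bijectively to
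\[(F^*/N(K^*))^{n-1}\qquad\text{or}\qquad (F^+/N(K^*))^{n-1}.\]
The first answer holds if all quaternion norms over $F$ are surjective, for instance if $F$ has cohomological dimension at most 2. The second holds if $F$ is $R$, $R(X)$ or $R(X,Y)$ with $R$ real closed and $d$ is negative; here $F^+$ is the group of positive functions. Behind both answers lie two theorems valid over every field of characteristic zero: a descent criterion \cite[Theorem 3.2]{AS} and an existence theorem for cocycles \cite[Theorem 4.2]{AS}. We prove all of these statements below.

In \cite{AS}, descent is carried out in two stages, from $\fb$ to $K$ and from $K$ to $F$, using the centralizer of $r_{DJ}$ and Galois-theoretic lemmas from earlier papers. Cocycles are then built row by row, after a decomposition into minimal norm closed subsets. Belavin--Drinfeld cohomology has since been identified with Galois cohomology by Pianzola and Stolin \cite{PS}; see also \cite{KPS}. Alsaody and Pianzola \cite{AP} have classified Drinfeld--Jimbo Lie bialgebras up to isomorphism, split or not, by faithfully flat descent and non-abelian cohomology.

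Our proof needs no cohomological theory. Composing the cobracket with the bracket gives an inner derivation $\ad_H$. For the structures in question $H$ has distinct eigenvalues and determines the cobracket, so that descent becomes a question about the eigenvectors of one matrix. The element $H$ is not new: Andruskiewitsch and Jancsa \cite[proof of Lemma 2.1]{AJ} computed it and used its regularity to classify real simple Lie bialgebras, and the composite map is studied further in \cite{FJ}. Here we use it as a complete invariant over an arbitrary field. The row-by-row construction is replaced by the hermitian version of Witt's classical isometry $\langle a,b\rangle\simeq\langle c,abc\rangle$, valid when $\langle a,b\rangle$ represents $c\neq0$. As in \cite{AS}, known results on the values of quaternion norms are quoted to check that the special fields satisfy the hypothesis of the general theorem.

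Section 2 fixes the notation and introduces $H$. Descent is treated in Section 3 and the existence of cocycles in Section 4, and the classification follows in Section 5. Section 6, which is not needed for the classification, derives from the same element the restrictions found in \cite{AS} on the other scalars and $r$-matrices.

\section{Preliminaries}
\subsection{Lie Bialgebras on Special Unitary Lie Algebras}
Throughout, $F$ is a field of characteristic zero, $K=F(\sqrt d)$ is a quadratic extension inside an algebraic closure $\fb$, and $n\geq2$. We write $z\mapsto\overline z$ for the conjugation of $K$ over $F$, $N(z)=\overline zz$, and $X^*=\overline X^T$ for a matrix $X$ over $K$. Put
\[\U=\{Q\in\GL(n,K):Q^*Q=1\},\qquad \g=\su(n,F,d)=\{A\in\sll(n,K):A^*=-A\}.\]
Then $\g_K=\sll(n,K)$ and $\g_{\fb}=\sll(n,\fb)$. The fixed set of the semilinear involution $\theta(A)=-A^*$ of $\g_K$ is $\g$, and that of $\theta\otimes\theta$ is $\g\otimes\g$.

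For $s\in\g_{\fb}\otimes\g_{\fb}$ and $X\in\GL(n,\fb)$ we set
\[\partial s(a)=[s,a\otimes1+1\otimes a],\qquad X\cdot s=(\Ad_X\otimes\Ad_X)(s).\]
A Lie bialgebra structure on $\g_{\fb}$ \emph{descends} if it maps $\g$ into $\g\otimes\g$. Restriction identifies the structures that descend with the Lie bialgebra structures on $\g$. Two of them, $\delta$ and $\delta'$, are \emph{gauge equivalent} if $\delta'=(\Ad_Q\otimes\Ad_Q)\circ\delta\circ\Ad_Q^{-1}$ for some $Q\in\U$. For $\delta=\partial s$ this reads $\delta'=\partial(Q\cdot s)$.

Let $m(a\otimes b)=[a,b]$. This linear map commutes with the action of $\GL(n,\fb)$, and the Jacobi identity gives
\begin{equation}\label{ad}
m\circ\partial s=\ad_{m(s)}.
\end{equation}

\begin{Lma}\label{Lm}
If $\partial s$ maps $\g$ into $\g\otimes\g$, then $m(s)\in\g$.
\end{Lma}

\begin{proof}
By \eqref{ad}, $\ad_{m(s)}$ restricts to a derivation of the semisimple algebra $\g$, which equals $\ad_H$ for some $H\in\g$. Then $m(s)-H$ is central in $\g_{\fb}$, hence zero.
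\end{proof}

\subsection{Quadratic DJ-Structures and Their Regular Elements}
Let $\Omega$ be the Casimir element of the trace form and $E_{ij}$ the matrix units. The Drinfeld--Jimbo $r$-matrix is $r_{DJ}=\frac12\Omega+t$, where
\[t=\frac12\sum_{i<j}(E_{ij}\otimes E_{ji}-E_{ji}\otimes E_{ij}).\]
As $\Omega$ is invariant, $\partial r_{DJ}=\partial t$. We use only three properties of $t$, all visible from the formula: it is fixed by invertible diagonal matrices, it satisfies $(\theta\otimes\theta)(t)=-t$, and
\[m(t)=\sum_{i<j}(E_{ii}-E_{jj})=\diag(n-1,n-3,\ldots,1-n)=:\rho.\]
Since the diagonal entries of $\rho$ are distinct, only diagonal matrices commute with it.

Fix $\lambda\in F^*\sqrt d$, so that $\overline\lambda=-\lambda$. (In \cite{AS} one takes $\lambda=\sqrt d$; using the Killing form in place of the trace form only changes $\lambda$ by a rational factor.) For $X\in\GL(n,\fb)$ put
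\[\delta_X=\partial(\lambda X\cdot r_{DJ})=\partial(\lambda X\cdot t),\qquad H_X=m(\lambda X\cdot t)=\lambda X\rho X^{-1}.\]
A \emph{quadratic DJ-structure} on $\g$ is a structure $\delta_X$ that descends.

\begin{Lma}\label{Leq}
We have $\delta_X=\delta_Y$ if and only if $X^{-1}Y$ is diagonal.
\end{Lma}

\begin{proof}
If $X^{-1}Y$ is diagonal, then $X\cdot t=Y\cdot t$. If $\delta_X=\delta_Y$, then $H_X=H_Y$ by \eqref{ad}, so $X^{-1}Y$ commutes with $\rho$.
\end{proof}

\section{Descent and Belavin--Drinfeld Cohomology}
We keep the terminology of \cite{AS}.

\begin{Def}
A matrix $X\in\GL(n,K)$ is a \emph{cocycle} if $D_X=X^*X$ is diagonal. The entries of $D_X$ then lie in $F$, because $D_X^*=D_X$. Cocycles $X$ and $Y$ are \emph{cohomologous} if $Y=QXT$ with $Q\in\U$ and $T\in\GL(n,K)$ diagonal. The set of classes is $H^1_d(r_{DJ},F,d)$.
\end{Def}

\begin{Thm}\label{Tdesc}
For $X\in\GL(n,\fb)$ the following are equivalent.
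\begin{enumerate}
\item $\delta_X$ descends.
\item $H_X\in\g$.
\item $XT$ is a cocycle for some diagonal $T\in\GL(n,\fb)$.
\end{enumerate}
If $X\in\GL(n,K)$, they hold if and only if $X$ itself is a cocycle.
\end{Thm}

\begin{proof}
Lemma \ref{Lm} shows that (1) implies (2).

Assume (2). The matrix $H_X$ has entries in $K$ and $n$ distinct eigenvalues in $K$, and the columns of $X$ are eigenvectors. Rescaling the columns therefore gives $Y=XT\in\GL(n,K)$; if $X\in\GL(n,K)$ we take $T=1$. As $H_Y=H_X$ and $\overline\lambda=-\lambda$, the equation $H_X^*=-H_X$ becomes
\[(Y^*)^{-1}\rho Y^*=Y\rho Y^{-1}.\]
Thus $Y^*Y$ commutes with $\rho$, and $Y$ is a cocycle.

Finally, let $Y=XT$ be a cocycle. Then $(Y^*)^{-1}=YD_Y^{-1}$, so
\begin{equation}\label{theta}
(\theta\otimes\theta)(\lambda Y\cdot s)=-\lambda\,(YD_Y^{-1})\cdot(\theta\otimes\theta)(s)\qquad(s\in\g_K\otimes\g_K).
\end{equation}
For $s=t$ the right hand side is $\lambda Y\cdot t$. Hence $\lambda Y\cdot t\in\g\otimes\g$, and $\delta_X=\delta_Y$ descends.
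\end{proof}

\begin{Prp}\label{Pinv}
For cocycles $X$ and $Y$ the following are equivalent.
\begin{enumerate}
\item $\delta_X$ and $\delta_Y$ are gauge equivalent.
\item $X$ and $Y$ are cohomologous.
\item $(D_X)_{ii}$ and $(D_Y)_{ii}$ have the same class in $F^*/N(K^*)$ for every $i$.
\end{enumerate}
In particular, $X\mapsto\delta_X$ identifies $H^1_d(r_{DJ},F,d)$ with the set of gauge equivalence classes of quadratic DJ-structures on $\g$.
\end{Prp}

\begin{proof}
Condition (1) says that $\delta_Y=\delta_{QX}$ for some $Q\in\U$, which is (2) by Lemma \ref{Leq}. For diagonal $T\in\GL(n,K)$, the matrix $Y(XT)^{-1}$ lies in $\U$ exactly when $Y^*Y=(XT)^*XT$, that is, when $D_Y=\overline TTD_X$. So (2) and (3) are equivalent. By Theorem \ref{Tdesc}, every quadratic DJ-structure comes from a cocycle.
\end{proof}

\section{Cocycles from Quaternion Norms}
It remains to find the matrices $D_X$. A necessary condition is that $\det D_X=N(\det X)$ be a norm. For a sufficient one, recall that for $p\in F^*$ the norm form of the quaternion algebra $(d,-p)_F$ is $N(x)+pN(y)$, with $x,y\in K$. If $a=N(x)+pN(y)$ is non-zero, then
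\begin{equation}\label{two}
M^*\begin{pmatrix}p&0\\0&1\end{pmatrix}M=\begin{pmatrix}a&0\\0&pa\end{pmatrix}
\qquad\text{for}\qquad
M=\begin{pmatrix}y&\overline x\\x&-p\overline y\end{pmatrix},
\end{equation}
and $\det M=-a\neq0$.

\begin{Thm}\label{Tex}
Let $d_1,\ldots,d_n\in F^*$, and put $p_0=1$ and $p_i=d_1\cdots d_i$. Suppose that $p_n\in N(K^*)$, and that for each $i<n$ there are $x_i,y_i\in K$ with $d_i=N(x_i)+p_{i-1}N(y_i)$. Then $\diag(d_1,\ldots,d_n)=X^*X$ for some $X\in\GL(n,K)$.
\end{Thm}

\begin{proof}
Write $A\sim B$ if $B=M^*AM$ for some $M\in\GL(n,K)$. For $1\leq i<n$, identity \eqref{two}, applied in positions $i$ and $i+1$, gives
\[\diag(d_1,\ldots,d_{i-1},p_{i-1},1,1,\ldots,1)\sim\diag(d_1,\ldots,d_{i-1},d_i,p_i,1,\ldots,1).\]
Hence $1\sim\diag(d_1,\ldots,d_{n-1},p_{n-1})$. Since $d_n/p_{n-1}=p_n/p_{n-1}^2$ is a norm, rescaling the last coordinate replaces $p_{n-1}$ by $d_n$.
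\end{proof}

\begin{Rk}
Permuting the diagonal entries preserves the relation $\sim$, so it is enough that the hypothesis hold for some ordering of the $d_i$. In the language of \cite{AS}, it is thus enough that the family $d_1,\ldots,d_n$ be norm closed and quaternionically nested. Theorem 4.2 of \cite{AS} assumes that the family is norm closed and that \emph{all} its norm closed subfamilies are nested, so it is contained in Theorem \ref{Tex}.
\end{Rk}

\section{Classification over Special Fields}
Both classifications are cases of one statement.

\begin{Thm}\label{Tmain}
Let $P$ be a subgroup of $F^*$ that contains every non-zero sum of norms from $K$, and assume that
\begin{equation}\tag{N}\label{N}
\text{for all $a,p\in P$ there are $x,y\in K$ with $a=N(x)+pN(y)$.}
\end{equation}
Then $D=\diag(d_1,\ldots,d_n)$ equals $D_X$ for some cocycle $X$ if and only if all $d_i\in P$ and $\det D\in N(K^*)$. Taking the classes of $d_1,\ldots,d_{n-1}$ gives a bijection from $H^1_d(r_{DJ},F,d)$, and so from the set of gauge equivalence classes of quadratic DJ-structures on $\g$, onto $(P/N(K^*))^{n-1}$.
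\end{Thm}

\begin{proof}
If $D=D_X$, then $d_i=\sum_kN(X_{ki})\in P$ and $\det D=N(\det X)$. The converse follows from \eqref{N} and Theorem \ref{Tex}. Hence $d_1,\ldots,d_{n-1}\in P$ can be chosen freely, by taking $d_n=d_1\cdots d_{n-1}$, and their classes always determine the class of $d_n$. Now apply Proposition \ref{Pinv}.
\end{proof}

\subsection{Fields with Surjective Quaternion Norms}
Over a field of characteristic zero and cohomological dimension at most 2, the norm of every quaternion algebra is surjective; see \cite[II.4.5]{Se}. Such fields are therefore covered by the next result, which is \cite[Proposition 5.1]{AS}.

\begin{Cor}\label{Ccd}
If every quaternion algebra over $F$ has surjective norm, then $H^1_d(r_{DJ},F,d)$ is in bijection with $(F^*/N(K^*))^{n-1}$.
\end{Cor}

\begin{proof}
Condition \eqref{N} holds for $P=F^*$.
\end{proof}

\begin{Rk}
Since $(d,a)_F\simeq(d,b)_F$ exactly when $a/b\in N(K^*)$, the invariant can also be read as the tuple of Brauer classes of $(d,d_1)_F,\ldots,(d,d_{n-1})_F$. In Corollary \ref{Ccd}, every $(n-1)$-tuple of quaternion algebras containing $K$ occurs.
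\end{Rk}

\subsection{Function Fields over Real Closed Fields}
Let $R$ be real closed and $F=R(X_1,\ldots,X_k)$. Denote by $F^+$ the set of non-zero functions that are non-negative wherever they are defined on $R^k$. We use two classical results on Hilbert's Seventeenth Problem, both found in \cite[Chapter 6]{Pf}. By Artin's theorem, $F^+$ is the group of non-zero sums of squares in $F$. By Pfister's theorem, each element of $F^+$ is represented over $F$ by every $k$-fold Pfister form, that is, by every tensor product of $k$ binary forms $u^2+c_iv^2$ with $c_i\in F^*$. We obtain \cite[Propositions 5.5 and 5.6]{AS}.

\begin{Cor}
Let $F=R(X_1,\ldots,X_k)$ with $k\leq2$, and let $-d\in F^+$. A diagonal matrix has the form $D_X$ if and only if its diagonal entries lie in $F^+$ and its determinant lies in $N(K^*)$. Moreover, $H^1_d(r_{DJ},F,d)$ is in bijection with $(F^+/N(K^*))^{n-1}$.
\end{Cor}

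\begin{proof}
Every norm $u^2-dv^2$ is a sum of squares, so $P=F^+$ contains all non-zero sums of norms. The form $N(x)+pN(y)$ is a 2-fold Pfister form, and so has a $k$-fold Pfister form as a subform. Thus \eqref{N} holds by Pfister's theorem, and Theorem \ref{Tmain} applies.
\end{proof}

\section{Other Scalars and Other $r$-Matrices}
Let $r_{BD}$ be any $r$-matrix on the list of \cite{BD}, with admissible triple $(\Gamma_1,\Gamma_2,\tau)$. Here $\Gamma_1$ and $\Gamma_2$ are sets of simple roots, and $\tau:\Gamma_1\to\Gamma_2$ is an isometric bijection whose iterates carry each element of $\Gamma_1$ out of $\Gamma_1$. Extend $\tau$ additively, and for positive roots write $\alpha\prec\beta$ if $\beta=\tau^k(\alpha)$ for some $k\geq1$. Then $r_{BD}=\frac12\Omega+s$ with
\begin{equation}\label{s}
s=s_0+t+\sum_{\alpha\prec\beta}c_{\alpha\beta}\,e_\alpha\wedge e_{-\beta},
\end{equation}
where $s_0$ is a skewsymmetric tensor of diagonal matrices, the root vectors are matrix units, and all $c_{\alpha\beta}\neq0$. If $\alpha\prec\beta$, then $\alpha$ and $\beta$ have the same height. Also $\beta\not\prec\alpha$, since otherwise the iterates of $\tau$ would keep the support of $\alpha$ inside $\Gamma_1$. In particular $\alpha\neq\beta$.

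The next statement combines Propositions 2.6, 6.3 and 7.1 of \cite{AS}. For $F=\mathbb R$ it is contained in \cite{AJ}, from which we take the computation of $m(s)$.

\begin{Prp}
Let $\mu\in\fb^*$ and $X\in\GL(n,\fb)$, and suppose that $\delta=\partial(\mu X\cdot r_{BD})$ descends. Then $\mu^2\in F$. If $\mu\notin F$, then $\Gamma_1=\Gamma_2=\emptyset$.
\end{Prp}

\begin{proof}
For $\alpha\prec\beta$ the weight $\alpha-\beta$ is non-zero of height zero, so $[e_\alpha,e_{-\beta}]=0$. Hence $m(s)=\rho$, and $H=\mu X\rho X^{-1}$ lies in $\g$ by Lemma \ref{Lm}. As $H^2$ is hermitian, $\mu^2\tr(\rho^2)=\tr(H^2)\in F$, which proves the first claim.

Let $\mu\notin F$. If $\mu\notin K$, then $d$ remains a non-square in the quadratic extension $F'=F(\mu\sqrt d)$, and $\g_{F'}=\su(n,F',d)$. Replacing $F$ by $F'$ in this case, we may assume that $\mu\in F^*\sqrt d$, and take $\lambda=\mu$. By the implication (2)$\Rightarrow$(3) of Theorem \ref{Tdesc}, $X=YT$ with $Y$ a cocycle and $T$ diagonal. We replace $s$ by $T\cdot s$, which again has the form \eqref{s}, so that $\delta=\partial(\lambda Y\cdot s)$.

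The invariant tensors in $\g\otimes\g$ are symmetric, so $\partial$ is injective on $\g\wedge\g$. The linear equation $\partial u=\delta$ has coefficients in $F$, and therefore its unique skewsymmetric solution $\lambda Y\cdot s$ lies in $\g\wedge\g$. Now \eqref{theta} gives $(\theta\otimes\theta)(s)=-D_Y\cdot s$. If $\alpha\prec\beta$, the left hand side has a non-zero term in $e_{-\alpha}\wedge e_\beta$. So $s$ has one as well, and this forces $\beta\prec\alpha$, which is impossible. Hence $\Gamma_1=\Gamma_2=\emptyset$.
\end{proof}

The three possibilities $\mu\in F$, $\mu\in F\sqrt d$ and $\mu\notin K$ are the basic, quadratic and twisted cases of \cite{AS}.

\end{document}
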